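\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\reals{{\mathbb R}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\scriptd{{\mathcal D}}

\begin{document}

\title[Near equality in the Riesz-Sobolev inequality]
{Near equality in the Riesz-Sobolev inequality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Christ asserts that a strictly admissible triple of subsets of $\reals$
which almost attains equality in the Riesz-Sobolev inequality is close to a triple of intervals,
with an error of the order of the square root of the deficit.
We give a short self-contained proof, based on a lower bound for the tails of a convolution.
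It uses neither an inverse theorem for sumsets nor a second variation, and it yields
explicit constants with optimal dependence on the admissibility parameter.
\end{abstract}
\maketitle

\section{Introduction}

For a measurable set $E\subset\reals$, write $|E|$ for its Lebesgue measure, $\one_E$ for its indicator function,
and $E^\star$ for the closed interval of length $|E|$ centered at $0$. Let $\langle f,g\rangle=\int_\reals fg$.
For sets $A,B,C\subset\reals$ of finite measure, the Riesz-Sobolev inequality \cite{riesz},\cite{sobolev} reads
\begin{equation}\label{eq:RS}
\langle \one_A*\one_B,\one_C\rangle \le \langle \one_{A^\star}*\one_{B^\star},\one_{C^\star}\rangle.
\end{equation}

Burchard \cite{burchard} determined the cases of equality. If $|A|,|B|,|C|$ are the side lengths of a triangle,
then equality holds exactly when the three sets are, up to null sets, \emph{compatibly centered} intervals.
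This means that the center of the third is the sum of the centers of the first two.

Christ \cite{christ} proved that this characterization is stable, with the optimal exponent.
His argument first treats the case $|A|=|B|$. There a superlevel set of $\one_A*\one_B$ is shown to have
a small difference set, and a continuum form of Fre{\u\i}man's $3k-4$ theorem, which depends
on Kemperman's inequality for the circle, is applied to it. Unequal measures are handled
by truncating the sets in many ways and joining the resulting intervals.

Christ later gave a second approach \cite{christsharpened}, for $\reals^d$, which does not track the
dependence of the constants on the ratios of the measures. A monotone flow reduces the problem to small perturbations
of extremizers. These are replaced by perturbations supported near the boundary, which are
normalized using the symmetries of the problem. The functional is then expanded to second order, and the resulting quadratic form is analyzed.
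Frank and Lieb \cite{franklieb} carried out this scheme for functions with values in $[0,1]$,
when two of the functions agree and the third is the indicator function of a ball.
Christ and Iliopoulou \cite{christiliopoulou} proved an analogous theorem for compact connected Abelian groups.
Shao and Xu \cite{shaoxu} obtained the case $A=B=C$ on $\reals$, with a smaller exponent, from a robust $3k-4$ theorem.

In this paper we give a short proof of the theorem of \cite{christ}, in a stronger form.
Two ingredients come from earlier work: a comparison of $C$ with a superlevel set, from \cite{christ},
and the reduction to small perturbations by sliding intervals, from \cite{christsharpened}.
Both are proved below. The new step is to apply the elementary inequality
\[ \int_z^\infty \one_A*\one_B \ \ge\ \tfrac12\,(\one_A*\one_B)(z)^2, \]
and its mirror image, at the two extreme points of that superlevel set.
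This takes the place of the perturbative analysis in \cite{christsharpened}, and
none of the sumset theory, truncations, or case distinctions of \cite{christ} are needed.
Only basic properties of Lebesgue measure are assumed.

\section{Main Theorem}

From now on $A,B,C$ are measurable subsets of $\reals$ whose measures are positive and finite,
and $M=\max(|A|,|B|,|C|)$. The \emph{deficit} of the triple is
\[ \scriptd(A,B,C)=\langle \one_{A^\star}*\one_{B^\star},\one_{C^\star}\rangle-\langle \one_A*\one_B,\one_C\rangle. \]

\begin{definition}
For $\eta\in(0,1]$, the triple $(A,B,C)$ is \emph{$\eta$--strictly admissible} if the sum of any two
of $|A|,|B|,|C|$ exceeds the third by at least $\eta M$.
It is \emph{strictly admissible} if this holds for some $\eta$.
\end{definition}

Symmetric differences are denoted by $\bigtriangleup$.

\begin{theorem}\label{thm:main}
Let $(A,B,C)$ be $\eta$--strictly admissible. Suppose that
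\[ \scriptd(A,B,C)\le\eps M^2 \qquad\text{and}\qquad \eps\le 10^{-4}\eta^2. \]
Then there are compatibly centered intervals $I,J,L$, of lengths $|A|,|B|,|C|$, such that
\begin{equation}\label{eq:main}
\max\big(|A\bigtriangleup I|,\,|B\bigtriangleup J|,\,|C\bigtriangleup L|\big)\le 28\,\eps^{1/2}M.
\end{equation}
\end{theorem}

The main theorem of \cite{christ} assumes that $\eps\le K^{-1}\eta^4$, for an absolute constant $K$.
It provides intervals for which the left side of \eqref{eq:main} is at most $K\eta^{-1}\eps^{1/2}M$,
and whose centers $a,b,c$ satisfy $|a+b-c|\le K\eta^{-2}\eps^{1/4}M$.
Since $\eta\le1$, Theorem~\ref{thm:main} contains that result, with $K=10^4$.
Exactly compatible centers were obtained in \cite{christsharpened}, with unspecified dependence on $\eta$.

A form of the theorem holds with no smallness assumption.

\begin{corollary}\label{cor:global}
For every $\eta$--strictly admissible triple there are compatibly centered intervals $I,J,L$,
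of lengths $|A|,|B|,|C|$, such that
\[ \scriptd(A,B,C)\ge \Big(\frac{\eta}{200}\Big)^2
\max\big(|A\bigtriangleup I|,\,|B\bigtriangleup J|,\,|C\bigtriangleup L|\big)^2. \]
\end{corollary}

The exponent $\frac12$ in \eqref{eq:main} cannot be increased \cite[\S2]{christ}.
The power $\eta^2$ is also optimal in both statements. To see this, take
\[ A=[0,\tfrac12]\cup[2,\tfrac52],\qquad B=-A,\qquad C=[-\tfrac\eta2,\tfrac\eta2]. \]
This triple is $\eta$--strictly admissible, with $M=1$.
For $z\in C$ we have $(\one_A*\one_B)(z)=1-2|z|$ and $(\one_{A^\star}*\one_{B^\star})(z)=1-|z|$.
Hence the deficit is $\eta^2/4$, although $|A\bigtriangleup I|\ge\frac12$ for every interval $I$.

\section{Outline and notations}

To a strictly admissible triple we associate
\begin{gather*}
f=\one_A*\one_B,\qquad \delta=\scriptd(A,B,C)^{1/2},\\
\tau=\tfrac12(|A|+|B|-|C|),\qquad m=\min(\tau,\,|A|-\tau,\,|B|-\tau).
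\end{gather*}
The function $f(z)=|A\cap(z-B)|$ is continuous, and its integral is $|A|\cdot|B|$.
The number $2m$ is the least amount by which a sum of two of the measures exceeds the third.
Thus $m$ is symmetric in $|A|,|B|,|C|$, and $\eta$--strict admissibility means that $m\ge\frac12\eta M$.

The interval that will approximate $C$ is the convex hull $H$ of $\{f\ge\tau\}$. The proof has four steps.
\begin{enumerate}
\item The integral of $f$ outside $C$ equals $\tau^2+\delta^2$, and $|C\setminus H|\le2\delta$ (\S\ref{section:recast}).
\item The integral of $f$ outside $H$ is at least $\tau^2$ (\S\ref{section:tails}).
\item Consequently $f$ has small integral over $H\setminus C$. If $A,B$ are even roughly intervals,
then $f\ge\frac34\tau$ on $H$, and so $|H\setminus C|\le3\delta$ (\S\ref{section:perturbative}).
\item Thus a rough approximation of the three sets by intervals implies a sharp one.
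A continuity argument removes the need for the rough approximation (\S\S\ref{section:deformations}--\ref{section:general}).
\end{enumerate}

For $0<|E|<\infty$, define
\[ d(E)=\min\big\{|E\setminus I|: I\text{ is an interval of length }|E|\big\}. \]
The minimum exists because $x\mapsto|E\cap(x+E^\star)|$ is continuous and vanishes at infinity.
When $|I|=|E|$ we have $|E\setminus I|=|I\setminus E|=\frac12|E\bigtriangleup I|$. We put
\[ \Delta(A,B,C)=\max\big(d(A),d(B),d(C)\big). \]

Continuity for sets refers to the distance $|E\bigtriangleup E'|$.
Both $m$ and $\scriptd$ are continuous functions of $(A,B,C)$. So is $\Delta$, because
$d(E')\le d(E)+|E\bigtriangleup E'|$. Indeed, if $I,I'$ are concentric intervals of lengths $|E|,|E'|$, then
$|I\setminus I'|\le|E\setminus E'|$, and $E'\setminus I'$ is covered by $E'\setminus E$, $E\setminus I$, and $I\setminus I'$.

\section{The deficit recast}\label{section:recast}

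If $I,J$ are intervals of lengths $|A|,|B|$ whose centers have sum $p$, then
\begin{equation}\label{eq:trapezoid}
(\one_I*\one_J)(z)=\min\Big(|A|,\ |B|,\ \big(\tfrac12|A|+\tfrac12|B|-|z-p|\big)_+\Big).
\end{equation}
Let $|E|=|A|+|B|-2\sigma$, where $0<\sigma<\min(|A|,|B|)$. By \eqref{eq:trapezoid},
the region under the graph of $\one_{A^\star}*\one_{B^\star}$ over $\reals\setminus E^\star$ consists of two
triangles of area $\frac12\sigma^2$. Since that function has the same total integral as $f$,
\begin{equation}\label{eq:recast}
\int_{\reals\setminus E}f=\sigma^2+\scriptd(A,B,E)\ge\sigma^2,
\end{equation}
the inequality being \eqref{eq:RS}. In particular,
\begin{equation}\label{eq:outsideC}
\int_{\reals\setminus C}f=\tau^2+\delta^2.
\end{equation}

The next estimate, and its proof, are a part of \cite[Lemma~5.1]{christ}.

\begin{lemma}\label{lemma:level}
If $\delta<m$, then $|C\cap\{f<\tau\}|\le2\delta$.
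\end{lemma}

\begin{proof}
Otherwise $C\cap\{f<\tau\}$ has a subset $F$ of measure $2s$, for some $s\in(\delta,m)$.
Apply \eqref{eq:recast} to $E=C\setminus F$, for which $\sigma=\tau+s<\min(|A|,|B|)$. This gives
\[ (\tau+s)^2\le\int_{\reals\setminus C}f+\int_Ff\le\tau^2+\delta^2+2s\tau. \]
Hence $s\le\delta$, a contradiction.
\end{proof}

\section{Tails of convolutions}\label{section:tails}

\begin{lemma}\label{lemma:tails}
For every $z\in\reals$,
\[ \int_z^\infty f\ge\tfrac12f(z)^2\qquad\text{and}\qquad\int_{-\infty}^zf\ge\tfrac12f(z)^2. \]
\end{lemma}

\begin{proof}
Let $E=A\cap(z-B)$, so that $|E|=f(z)$. Since $E\subset A$ and $z-E\subset B$,
\[ f(z+t)\ge(\one_E*\one_{z-E})(z+t)=|E\cap(E+t)|\qquad\text{for all }t\in\reals. \]
The right side is an even function of $t$ with integral $|E|^2$.
\end{proof}

Counting half of all pairs in this way is a familiar device; a discrete instance is in \cite[\S6]{shaoxu}.
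What matters here is that the lemma is sharp for intervals: the two triangles of \S\ref{section:recast}
have exactly the area that it requires.

\section{Analysis of the perturbative case}\label{section:perturbative}

\begin{lemma}\label{lemma:perturbative}
Let $(A,B,C)$ be strictly admissible, with $\delta\le m/4$.
Let $I,J,L$ be compatibly centered intervals of lengths $|A|,|B|,|C|$, and suppose that
$e=|A\setminus I|+|B\setminus J|$ satisfies $e\le m/8$. Then
\[ d(C)\le3\delta\qquad\text{and}\qquad|C\setminus L|\le2\delta+2e. \]
\end{lemma}

\begin{proof}
Let $g=\one_I*\one_J$. Comparing $A\cap(z-B)$ with $I\cap(z-J)$ shows that $|f-g|\le e$ everywhere. Therefore
\[ \{g\ge\tau+e\}\subset\{f\ge\tau\}\subset\{g\ge\tau-e\}. \]
Since $e<m$, formula \eqref{eq:trapezoid} shows that the first and last of these sets are intervals concentric with $L$,
of lengths $|C|-2e>0$ and $|C|+2e$. So $\{f\ge\tau\}$ is nonempty and compact,
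and its convex hull $H$ lies in $\{g\ge\tau-e\}$. It follows that
\begin{equation}\label{eq:onH}
|H\setminus L|\le2e\qquad\text{and}\qquad f\ge\tau-2e\ge\tfrac34\tau\ \text{ on }H.
\end{equation}
Outside $H$ we have $f<\tau$, so $|C\setminus H|\le2\delta$ by Lemma~\ref{lemma:level}.
Together with \eqref{eq:onH}, this proves the second conclusion.

At both endpoints of $H$ we have $f\ge\tau$. By Lemma~\ref{lemma:tails} and \eqref{eq:outsideC},
\[ \int_{\reals\setminus H}f\ \ge\ \tau^2\ =\ \int_{\reals\setminus C}f-\delta^2. \]
Subtract the integral of $f$ over $\reals\setminus(C\cup H)$ from both sides, and use \eqref{eq:onH}, to obtain
\[ \tfrac34\tau\,|H\setminus C|\le\int_{H\setminus C}f\le\int_{C\setminus H}f+\delta^2
\le2\delta\tau+\delta^2\le\tfrac94\delta\tau. \]
Thus $|H\setminus C|\le3\delta$.

Let $H'$ be the closed interval of length $|C|$ concentric with $H$.
If $H'\supset H$, then $|C\setminus H'|\le2\delta$.
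If $H'\subset H$, then $|C\setminus H'|=|H'\setminus C|\le3\delta$.
In either case $d(C)\le3\delta$.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $(A,B,C)$ be strictly admissible, with $\delta\le m/4$.
If $\Delta(A,B,C)\le m/16$, then $\Delta(A,B,C)\le3\delta$.
\end{corollary}

\begin{proof}
Taking $I,J$ to realize $d(A),d(B)$ in Lemma~\ref{lemma:perturbative} gives $d(C)\le3\delta$.
The triples $(C,-B,A)$ and $(-A,C,B)$ have the same $\delta$, $m$, and $\Delta$ as $(A,B,C)$.
So the same bound holds for $d(A)$ and $d(B)$.
\end{proof}

\section{Deformations}\label{section:deformations}

Call a set \emph{elementary} if it is a nonempty finite union of compact intervals of positive length.
The following is the classical sliding construction; see Rogers \cite{rogers} and Brascamp, Lieb, and Luttinger \cite{BLL}.

\begin{lemma}\label{lemma:slide}
If $A,B,C$ are elementary, then there is a continuous path of triples from $(A,B,C)$ to $(A^\star,B^\star,C^\star)$
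along which the three measures are constant and $\scriptd$ is nonincreasing.
\end{lemma}

\begin{proof}
Replace each component $P$ of each set by $P^\star+\lambda x_P$, where $x_P$ is the center of $P$.
Let $\lambda$ decrease from $1$ until two components of the same set touch, or until $\lambda=0$.
In the first case, start again with the new triple, which has fewer components.
The second case occurs only when each set is a single interval.
So $(A^\star,B^\star,C^\star)$ is reached after finitely many stages, and the measures never change.

During one stage, $\langle\one_A*\one_B,\one_C\rangle$ is replaced by a sum, over components $P,Q,R$ of the three sets, of terms
\[ \int_{s-r}^{s+r}h,\qquad\text{where}\quad h=\one_{P^\star}*\one_{Q^\star},\quad r=\tfrac12|R|,\quad s=\lambda|x_R-x_P-x_Q|. \]
The function $h$ is continuous, even, and nonincreasing on $[0,\infty)$.
So the derivative of such a term with respect to $s\ge0$ is $h(s+r)-h(s-r)\le0$.
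Hence no term decreases as $\lambda$ decreases.
\end{proof}

Elementary sets are dense among sets of positive finite measure, and the deficit vanishes at the end of the path.
Lemma~\ref{lemma:slide}, which is independent of the preceding lemmas, therefore also proves \eqref{eq:RS}.

\section{The general case}\label{section:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses give $\delta\le\eps^{1/2}M\le\eta M/100\le m/50$.
We claim that, for every strictly admissible triple,
\begin{equation}\label{eq:claim}
\delta<m/48\quad\Longrightarrow\quad\Delta(A,B,C)\le3\delta.
\end{equation}
Since $\delta$, $m$, and $\Delta$ are continuous and the hypothesis is a strict inequality,
it suffices to prove this for elementary sets.
Along the path of Lemma~\ref{lemma:slide}, $m$ is constant and the deficit never exceeds its initial value $\delta^2$.
By Corollary~\ref{cor:gap}, $\Delta$ never takes a value in the nonempty interval $(3\delta,m/16]$.
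But $\Delta$ varies continuously and ends at $0$. So its initial value is at most $3\delta$, which proves \eqref{eq:claim}.

Now let $I,J$ realize $d(A),d(B)$. By \eqref{eq:claim}, $|A\bigtriangleup I|$ and $|B\bigtriangleup J|$ are at most $6\delta$.
Let $L$ be the interval of length $|C|$ for which $I,J,L$ are compatibly centered.
Lemma~\ref{lemma:perturbative} applies with $e\le6\delta<m/8$, and gives
\[ |C\bigtriangleup L|=2|C\setminus L|\le4\delta+4e\le28\delta. \]
Since $\delta\le\eps^{1/2}M$, \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
If $\delta\le\eta M/100$, apply Theorem~\ref{thm:main} with $\eps=\delta^2/M^2$.
Otherwise take $(I,J,L)=(A^\star,B^\star,C^\star)$. Each symmetric difference then has measure at most $2M<200\,\delta/\eta$.
\end{proof}

\end{document}
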